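# Shelukhin's quasimorphism, Reznikov's class and the CM degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every closed symplectic manifold, we give a necessary and sufficient condition for Shelukhin's quasimorphism to extend to the universal cover of the identity component of the symplectomorphism group. The condition is an explicit identity in the cohomology ring. We use it to classify the Kähler surfaces, and the Kähler manifolds of constant scalar curvature, for which the quasimorphism extends. On the full symplectomorphism group, we identify the periods of Reznikov's class with the CM degrees of symplectic fibrations. It follows that Reznikov's class is non-zero for every sufficiently small blow-up of every closed symplectic manifold of dimension at least four.

## 1. Introduction

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. Write $G=\mathrm{Symp}(M,\omega)$, write $G_0$ for its identity component, and write $\mathrm{Ham}$ for the Hamiltonian group. Tildes denote universal covers. The flux homomorphism $F$ gives an exact sequence
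$$1\to\widetilde{\mathrm{Ham}}\to\widetilde G_0\xrightarrow{F}H^1(M)\to0 .$$
Cohomology has real coefficients, and in group cohomology all groups are discrete.

Reznikov [Re] defined a class $R\in H^2(G)$, represented by a bounded cocycle $r$. Shelukhin [Sh] defined a related homogeneous quasimorphism $\mathfrak S$ on $\widetilde{\mathrm{Ham}}$. Both are recalled in Section 2. We say that $\mathfrak S$ *extends* if it is the restriction of a quasimorphism on $\widetilde G_0$.

### Known results

Kawasaki, Kimura, Maruyama, Matsushita and Mimura [K1] proved that $\mathfrak S$ does not extend, and that $R|_{G_0}\ne0$, for two families: products with a surface of genus at least two, and certain one-point blow-ups of split tori.

In the sequel [K2] they constructed, for every $M$, the alternating form
$$\mathfrak b(Ff,Fg)=\lim_{k\to\infty}\mathfrak S([f^k,g])/k$$
on $H^1(M)$. They proved that $\mathfrak S$ extends to an intermediate subgroup $L$ exactly when $\mathfrak b$ vanishes on $F(L)$. They also proved that $R|_{G_0}=0$ exactly when both $\mathfrak b$ and the homomorphism $I_{c_1}:\pi_1(\mathrm{Ham})\to\mathbb R$ vanish. They computed $\mathfrak b$ for products of surfaces of positive genus, for the above blow-ups of tori, and on the subspace $H^1(S)\subset H^1(S\times N)$ for a surface $S$. They did not determine it in general.

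In the other direction, $\mathfrak S$ extends when $c_1=0$, by [En, Sh]. Diez and Ratiu [DR] computed the non-equivariance cocycle of the relevant moment map on the Lie algebra of symplectic vector fields, and obtained a quasimorphism on $\widetilde G_0$ when that cocycle is trivial.

### New results

Put $V=\int_M\omega^n$ and $A=\frac nV\int_Mc_1\omega^{n-1}$. For $\alpha,\beta\in H^1(M)$ define
$$Q(\alpha,\beta)=n\int_M\alpha\beta\,\omega^{n-1},\qquad B(\alpha,\beta)=A\,Q(\alpha,\beta)-n(n-1)\int_M\alpha\beta\,c_1\,\omega^{n-2}.$$
The last term is zero if $n=1$.

**Theorem A.** *For every closed connected symplectic manifold the following hold.*

1. *The pull-back of $R$ to $\widetilde G_0$ is represented by $(f,g)\mapsto-\frac12B(Ff,Fg)$.*
2. *For all $f,g\in\widetilde G_0$ we have $|\mathfrak S([f,g])-B(Ff,Fg)|\le4\|r\|_\infty$. Hence $\mathfrak b=B$.*
3. *For $\widetilde{\mathrm{Ham}}\le L\le\widetilde G_0$, the following are equivalent: (i) $\mathfrak S$ extends to a quasimorphism on $L$; (ii) $R$ pulls back to zero on $L$; (iii) $B$ vanishes on $F(L)\times F(L)$.*

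*In particular, $\mathfrak S$ extends if and only if, for all $\alpha,\beta\in H^1(M)$,*
$$n\int_Mc_1\omega^{n-1}\int_M\alpha\beta\,\omega^{n-1}=(n-1)\int_M\omega^n\int_M\alpha\beta\,c_1\omega^{n-2}.$$
*If this identity fails, then $R|_{G_0}\neq0$.*

The criterion gives the following classifications.

**Theorem B.**

1. *For a compact Kähler surface with any Kähler form, $\mathfrak S$ extends if and only if the surface is one of the following:*
   - *a surface with $b_1=0$;*
   - *a complex torus or a bielliptic surface;*
   - *a $\mathbb P^1$-bundle over an elliptic curve;*
   - *a minimal surface of Kodaira dimension one with $b_1=2$ whose elliptic fibration has base $\mathbb P^1$.*

   *If the surface is non-minimal or has $c_1^2\ne0$, then $B$ is non-degenerate.*
2. *For a compact Kähler manifold of constant scalar curvature, the kernel of $B$ consists of the classes of parallel 1-forms. So $\mathfrak S$ extends if and only if all harmonic 1-forms are parallel.*
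3. *$\mathfrak S$ extends for a product if and only if it extends for both factors.*
4. *Suppose $n\ge2$ and $Q\ne0$, as holds for every Kähler manifold with $b_1>0$. Then there are at most two sizes of one-point blow-up of $M$ for which $\mathfrak S$ extends. If also $c_1=0$, then $\mathfrak S$ extends for no blow-up of $M$ at one or more points, whatever the sizes.*

For a surface of genus at least two, $B=AQ\neq0$. So parts 3 and 4 contain both families of [K1].

We next consider the full group $G$. A *fibration* $(P,u)$ is a smooth fibre bundle $P$ over a compact connected oriented surface $\Sigma$, together with a closed 2-form $u$ that makes every fibre symplectomorphic to $(M,\omega)$. The base is closed unless we say otherwise. Let $T^vP$ be the vertical tangent bundle, and put
$$\mathrm{CM}(P,u)=\frac A{n+1}\int_Pu^{n+1}-\int_Pc_1(T^vP)\,u^n .$$
For a polarized holomorphic family this is, up to a positive factor, the degree of the CM line bundle (see [FS, FR]).

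**Theorem C.**

1. *The set $\{\langle R,z\rangle: z\in H_2(G;\mathbb Z)\}$ equals the set of numbers $\mathrm{CM}(P,u)$. Thus $R\ne0$ if and only if some fibration has non-zero CM degree.*
2. *$\mathfrak S$ is the pull-back of a quasimorphism on $G$ if and only if there is a constant $C$ such that $|\mathrm{CM}(P,u)|\le C\cdot\mathrm{genus}(\Sigma)$ for all fibrations.*

**Theorem D.** *Let $M$ be any closed connected symplectic manifold of dimension at least four. Let $M_\epsilon$ be its blow-up of size $\epsilon$ in a fixed Darboux chart. Then for all sufficiently small $\epsilon>0$, Reznikov's class in $H^2(\mathrm{Symp}(M_\epsilon))$ is non-zero.*

*If moreover $\omega$ has non-zero integral over some map $T^2\to M$, then for small $\epsilon$ Shelukhin's quasimorphism of $M_\epsilon$ is not the pull-back of a quasimorphism on $\mathrm{Symp}(M_\epsilon)$.*

The blow-up cannot be omitted. The group $\mathrm{Symp}(\mathbb{CP}^2)$ is connected with finite fundamental group [Gr], so its Reznikov class vanishes. Note also that Theorem D concerns the full group. We do not compute $I_{c_1}$ in general.

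Two of our methods come from the work of Kotschick and Morita on surface bundles [KM1, KM2]: expressing the transverse symplectic class through the flux, and flattening a bundle by adding handles to its base. Families of blow-ups over spheres were used by McDuff [Mc]. The infinitesimal counterpart of $B$ is the known Ricci cocycle [GST, DR], which appears in (7.2).

## 2. Conventions

Elements of $\widetilde G_0$ and $\widetilde{\mathrm{Ham}}$ are smooth isotopies from the identity, modulo smooth homotopy with fixed ends. We use Banyaga's theorem [Ba] that $\widetilde{\mathrm{Ham}}$, and hence $\mathrm{Ham}$, is perfect. We write $[f,g]=fgf^{-1}g^{-1}$. For a real function $q$ on a group, put
$$\partial q(g,h)=q(gh)-q(g)-q(h).$$
The function $q$ is a quasimorphism if $\partial q$ is bounded. Its homogenization then differs from $q$ by at most $\|\partial q\|_\infty$.

For $x\in M$, let $\mathcal S_x\cong\mathrm{Sp}(2n,\mathbb R)/\mathrm U(n)$ be the space of compatible complex structures on $T_xM$. The lines $\Lambda^n_{\mathbb C}(T_xM,j)^*$ form a homogeneous Hermitian line bundle $\mathcal K_x\to\mathcal S_x$. Let $\sigma_x$ be the first Chern form of its invariant unitary connection.

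The form $\sigma_x$ is a non-zero multiple of the invariant Kähler form, and we use it as our normalization. Another choice multiplies $r$, $R$, $\mathfrak S$ and $\mathfrak b$ by a common non-zero constant. With our choice, $B$ reproduces the values of $\mathfrak b$ found in [K2].

For compatible almost complex structures $J_0,J_1,J_2$, let $\Delta_x\subset\mathcal S_x$ be a triangle with geodesic sides and vertices $J_0(x),J_1(x),J_2(x)$. Put
$$\mathrm{Area}(J_0,J_1,J_2)=\int_M\Big(\int_{\Delta_x}\sigma_x\Big)\omega^n .$$
Fix a compatible $J$. Then $r(g,h)=\mathrm{Area}(J,gJ,ghJ)$ is a bounded cocycle on $G$, and $R=[r]$.

We need two facts from [Sh].

**(S1)** $\mathfrak S$ is the homogenization of a function $\nu:\widetilde{\mathrm{Ham}}\to\mathbb R$ with $\partial\nu=r$.

**(S2)** On $\pi_1(\mathrm{Ham})$, $\mathfrak S$ agrees up to normalization with $I_{c_1}(\gamma)=\int_{P_\gamma}c_1(T^vP_\gamma)u^n$. Here $P_\gamma\to S^2$ is the bundle with clutching loop $\gamma$, and $u$ is its coupling form, which satisfies $\int u^{n+1}=0$.

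By perfectness, $\nu$ is the only function on $\widetilde{\mathrm{Ham}}$ with $\partial\nu=r$. Since $r(1,\cdot)=0$, we have $\nu(\gamma h)=\nu(\gamma)+\nu(h)$ for $\gamma\in\pi_1(\mathrm{Ham})$. So $\nu$ descends to $\mathrm{Ham}$ whenever $\mathfrak S$ vanishes on $\pi_1(\mathrm{Ham})$.

For any group $L$ we have $H^2(L)=\mathrm{Hom}(H_2(L;\mathbb Z),\mathbb R)$. Every class in $H_2(L;\mathbb Z)$ has the form $\phi_*[\Sigma]$ for a closed oriented surface $\Sigma$ and a homomorphism $\phi:\pi_1\Sigma\to L$.

## 3. Reznikov's class on flat fibrations

In a fibration $(P,u)$, the $u$-orthogonal complement of $T^vP$ is a connection with symplectic parallel transport. We call the fibration *flat* over an open set if $u^{n+1}=0$ there. The horizontal distribution is then $\ker u$, which is integrable.

So the flat fibrations are, up to isomorphism, the pairs $(P_\phi,v)$ given by homomorphisms $\phi:\pi_1\Sigma\to G$. Here
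$$P_\phi=(\widetilde\Sigma\times M)/\pi_1\Sigma,\qquad\gamma(z,x)=(\gamma z,\phi(\gamma)x),$$
and $v$ is induced by $\omega$.

**Proposition 3.1.** $\langle\phi^*R,[\Sigma]\rangle=\mathrm{CM}(P_\phi,v)$.

*Proof.* Triangulate $\Sigma$ and order the vertices. Choose an equivariant map $\ell$ from the vertices of $\widetilde\Sigma$ to $\pi_1\Sigma$.

A compatible complex structure on $T^vP_\phi$ is a smooth family $(J_z)_{z\in\widetilde\Sigma}$ with $J_{\gamma z}=\phi(\gamma)J_z$. It can be prescribed on finitely many fibres. So we may assume that $J_z=\phi(\ell(z))J$ at every vertex $z$. Then $\phi^*R$ is represented by the invariant simplicial cochain
$$t=(z_0,z_1,z_2)\longmapsto\mathrm{Area}(J_{z_0},J_{z_1},J_{z_2}).$$

Let $\mathcal K=\Lambda^n_{\mathbb C}(T^vP_\phi)^*$. Along $\widetilde\Sigma\times\{x\}$, this bundle is the pull-back of $\mathcal K_x$ by the map $j_x:z\mapsto J_z(x)$. The pulled-back connections depend smoothly on $x$ and are $\pi_1\Sigma$-invariant. They therefore define a unitary connection on $\mathcal K$ in the horizontal directions. Complete it arbitrarily in the vertical directions, and let $\kappa$ be the resulting Chern form.

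The form $\kappa\wedge v^n$ depends only on the horizontal restriction of $\kappa$, which is $j_x^*\sigma_x$. Since $v^{n+1}=0$, Fubini's theorem gives
$$\mathrm{CM}(P_\phi,v)=\int_{P_\phi}\kappa\wedge v^n=\langle\eta,[\Sigma]\rangle,\qquad\text{where}\quad\eta(t)=\int_M\Big(\int_tj_x^*\sigma_x\Big)\omega^n .$$

For an edge $e$, let $\zeta_x(e)$ be the $\sigma_x$-area of a disc bounded by $j_x(e)$ and the geodesic back to its starting point. This is well defined because $\mathcal S_x$ is contractible. The cochain $\zeta(e)=\int_M\zeta_x(e)\,\omega^n$ is $\pi_1\Sigma$-invariant. By Stokes' theorem,
$$\eta(t)-\mathrm{Area}(J_{z_0},J_{z_1},J_{z_2})=\zeta(\partial t).$$
Hence $\eta$ also represents $\phi^*R$. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Let $u$ be a closed 2-form on $\Sigma\times M$ that restricts to $\omega$ on every fibre. Write*
$$[u]=[\omega]+\sum_jx_j\alpha_j+y,\qquad x_j\in H^1(\Sigma),\quad\alpha_j\in H^1(M),\quad y\in H^2(\Sigma).$$
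*Then*
$$\mathrm{CM}(\Sigma\times M,u)=-\frac12\sum_{j,k}B(\alpha_j,\alpha_k)\int_\Sigma x_jx_k .$$

*Proof.* The vertical Chern class is $c_1=c_1(M)$. Put $m=\sum x_j\alpha_j$. In top degree,
$$\frac{[u]^{n+1}}{n+1}=y\,\omega^n+\frac n2m^2\omega^{n-1},\qquad c_1[u]^n=n\,y\,c_1\omega^{n-1}+\frac{n(n-1)}2m^2c_1\omega^{n-2}.$$
By the definition of $A$, the terms containing $y$ cancel in the CM degree. Now substitute $m^2=-\sum_{j,k}x_jx_k\alpha_j\alpha_k$. ∎

**Lemma 4.2.** *Let $L$ be $\widetilde G_0$ or $\widetilde{\mathrm{Ham}}$, let $S$ be a compact connected surface, and let $\phi:\pi_1S\to L$ be a homomorphism. There is a smooth map $\Phi:\widetilde S\to L$ with $\Phi(\gamma z)=\phi(\gamma)\Phi(z)$. It can be prescribed, smoothly and equivariantly, over $\partial S$, and taken constant in the normal direction near $\partial S$.*

*Proof.* Such a map is a section of a bundle over $S$ with fibre $L$. Build $S$ by attaching handles to a collar of $\partial S$, or to a disc if $S$ is closed. The section extends over 1-handles because $L$ is connected, and over 2-handles because $L$ is simply connected. Using smooth paths and homotopies that are stationary near their ends gives a smooth section. ∎

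Given such a $\Phi$, pull $\omega$ back by $(z,x)\mapsto\Phi(z)(x)$. The result descends to a closed form $v_\Phi$ on $S\times M$ that restricts to $\omega$ on each fibre. The map $(z,x)\mapsto[z,\Phi(z)(x)]$ is an isomorphism $(S\times M,v_\Phi)\cong(P_\phi,v)$.

The flux of an isotopy, evaluated on a loop, is the symplectic area swept out by that loop. So for a path $c$ from $z_0$ to $z_1$ in $\widetilde S$ and a loop $l$ in $M$,
$$\int_{c\times l}v_\Phi=\langle F\Phi(z_1)-F\Phi(z_0),[l]\rangle.\tag{4.1}$$

*Proof of Theorem A.* (1) Choose a basis $\alpha_j$ of $H^1(M)$ and write $F=\sum F_j\alpha_j$, with $F_j\in H^1(\widetilde G_0)$. Let $\phi:\pi_1\Sigma\to\widetilde G_0$ be a homomorphism, with $\Sigma$ closed, and choose $\Phi$ by Lemma 4.2. By (4.1), the mixed Künneth component of $[v_\Phi]$ is $\sum(\phi^*F_j)\alpha_j$. Proposition 3.1 and Lemma 4.1 give
$$\langle\phi^*R,[\Sigma]\rangle=-\frac12\sum_{j,k}B(\alpha_j,\alpha_k)\,\langle\phi^*(F_j\smile F_k),[\Sigma]\rangle .$$
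The cocycle $\sum B(\alpha_j,\alpha_k)F_j\smile F_k$ is $(f,g)\mapsto B(Ff,Fg)$. Since surfaces detect $H^2$, this proves (1).

(2) By (1) there is a function $\hat\nu$ on $\widetilde G_0$ with
$$\partial\hat\nu(f,g)=r(f,g)+\tfrac12B(Ff,Fg).$$
By uniqueness of $\nu$, it restricts to $\nu$ on $\widetilde{\mathrm{Ham}}$. Apply the identity to the pairs $(f,g)$, $(g,f)$ and $([f,g],gf)$. Since $F[f,g]=0$, we obtain
$$\nu([f,g])=B(Ff,Fg)+r(f,g)-r(g,f)-r([f,g],gf).$$
Together with $|\mathfrak S-\nu|\le\|r\|_\infty$, this gives the estimate. Replacing $f$ by $f^k$ and letting $k\to\infty$ gives $\mathfrak b=B$.

(3) By (1), (iii) implies (ii).

If (ii) holds, then $r=\partial q$ on $L$ for some $q$. This $q$ is a quasimorphism restricting to $\nu$, so its homogenization extends $\mathfrak S$. This is (i).

If (i) holds, then $\mathfrak S$ is bounded on commutators of elements of $L$. By (2), $kB(Ff,Fg)$ is then bounded in $k$ for all $f,g\in L$. This gives (iii). ∎

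## 5. Proof of Theorem C

Fix a closed disc $D\subset\Sigma$ and put $\Sigma_0=\Sigma\setminus\mathrm{int}\,D$.

**Lemma 5.1.**

1. *Every fibration over $\Sigma$ has the same CM degree as some fibration over $\Sigma$ that is flat near $\Sigma_0$.*
2. *Every homomorphism $\pi_1\Sigma_0\to G$ sending the boundary loop into $\mathrm{Ham}$ is the holonomy of some fibration over $\Sigma$ that is flat near $\Sigma_0$.*

*Proof.* (1) A neighbourhood of $\Sigma_0$ is a disc with bands attached. Collapse the disc to a point and each band to a loop. By homotopy extension, this gives a smooth map $s:\Sigma\to\Sigma$ that is homotopic to the identity and has rank at most one near $\Sigma_0$. The pull-back by $s$ is flat near $\Sigma_0$. It has the same CM degree because $\deg s=1$.

(2) Let $H_\theta$ be a periodic Hamiltonian, where $\theta$ is the angular coordinate on $D$. Let $\chi$ be a radial function equal to $0$ near the centre and to $1$ near $\partial D$. The form $\omega+d(\chi H_\theta\,d\theta)$ on $D\times M$ is flat near $\partial D$. By the choice of $H$, its boundary holonomy can be any element of $\mathrm{Ham}$. Flat fibrations over an annulus with equal holonomy are isomorphic, so we can glue this piece to the flat fibration over $\Sigma_0$. ∎

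**Proposition 5.2.** *Let $(P,u)$ be flat near $\Sigma_0$, with holonomy $\phi_0:\pi_1\Sigma_0\to G$. There are a compact oriented surface $S$ with $\partial S=\partial D$ and an extension $\phi:\pi_1(\Sigma_0\cup S)\to G$ of $\phi_0$ such that*
$$\phi(\pi_1S)\subset\mathrm{Ham}\qquad\text{and}\qquad\mathrm{CM}(P_\phi,v)=\mathrm{CM}(P,u).$$

*Proof.* Trivialize $P$ over a disc $D'$ slightly larger than $D$, by radial parallel transport. In this trivialization $u$ restricts to $\omega$ on each fibre, and the radial vector field is horizontal. So the radial homotopy operator gives
$$u=\omega+d\lambda\quad\text{on }D'\times M,\tag{5.1}$$
where $\lambda$ vanishes on vertical vectors. The horizontal lift of $\xi\in TD'$ is $\xi+X$, where $\iota_X\omega=d_M(\lambda(\xi))$. Hence parallel transport along any path in $D'$ is a Hamiltonian isotopy.

Let $U$ be a thin annulus around $\partial D$ over which $u$ is flat, and fix $z_0\in\widetilde U$. For $z\in\widetilde U$, let $\Phi(z)\in\widetilde{\mathrm{Ham}}$ be the inverse of the parallel transport from $z_0$ to $z$. This map has three properties:

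- it is constant in the radial direction;
- $\Phi(\gamma z)=h\,\Phi(z)$, where $\gamma$ generates $\pi_1U$ and $h=\Phi(\gamma z_0)$;
- $u=v_\Phi$ over $U$, because the two forms have the same kernel and the same restrictions to fibres.

The element $h$ is a product of commutators in $\widetilde{\mathrm{Ham}}$. So there are an oriented surface $S$ with $\partial S=\partial D$ and a homomorphism $\pi_1S\to\widetilde{\mathrm{Ham}}$ sending the boundary loop to $h$. By Lemma 4.2, the boundary values of $\Phi$ extend equivariantly over $\widetilde S$, with the extension constant in the normal direction near the boundary.

Near the common boundary circle, both $u$ and the resulting form $v_\Phi$ on $S\times M$ are pulled back from the same form on $\partial D\times M$. We can therefore form two fibrations:

- $(P',u')$ over $\Sigma_0\cup S$, by gluing $P|_{\Sigma_0}$ to $(S\times M,v_\Phi)$;
- $(T\times M,u'')$ over $T=S\cup(-D)$, by gluing $(S\times M,v_\Phi)$ to $(D\times M,u)$.

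The first is flat, and its holonomy $\phi$ extends $\phi_0$ and maps $\pi_1S$ into $\mathrm{Ham}$.

Fix a Chern form on $M$. Choose vertical Chern forms that are pulled back from it over $D'$ and over $S$, and that agree for $P$ and $P'$ over $\Sigma_0$. Comparing the integrals piece by piece gives
$$\mathrm{CM}(P',u')-\mathrm{CM}(P,u)=\mathrm{CM}(T\times M,u'').$$

Let $l$ be a loop in $M$. For a path $c$ in $S$, we have $\int_{c\times l}u''=0$ by (4.1). For a path $c$ in $D$, the same holds by (5.1) and Stokes' theorem. So $[u'']$ has no mixed Künneth component. By Lemma 4.1, $\mathrm{CM}(T\times M,u'')=0$. ∎

*Proof of Theorem C(1).* By Proposition 3.1, the periods of $R$ are the CM degrees of flat fibrations. By Lemma 5.1(1) and Proposition 5.2, every CM degree is that of a flat fibration. ∎

*Proof of Theorem C(2).* Let $p:G\to\Gamma=G/\mathrm{Ham}$ be the projection. A fibration that is flat near $\Sigma_0$ has Hamiltonian boundary holonomy, so it induces a homomorphism $\bar\phi:\pi_1\Sigma\to\Gamma$. Every homomorphism $\bar\phi$ arises in this way: lift it on the free group $\pi_1\Sigma_0$ and apply Lemma 5.1(2).

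In Proposition 5.2, $p\circ\phi$ is the pull-back of $\bar\phi$ by the degree-one pinch map $\Sigma_0\cup S\to\Sigma$. Hence, whenever $R=p^*\bar R$ with $\bar R\in H^2(\Gamma)$,
$$\mathrm{CM}(P,u)=\langle\bar\phi^*\bar R,[\Sigma]\rangle.\tag{5.2}$$

Suppose first that $\mathfrak S$ is the pull-back of a quasimorphism $q$ on $G$. Then $\mathfrak S$ vanishes on $\pi_1(\mathrm{Ham})$. So $\nu$ descends to $\mathrm{Ham}$, and $\nu-q$ is bounded there. Thus the bounded class $[r-\partial q]$ vanishes on $\mathrm{Ham}$.

The sequence $H^2_b(\Gamma)\to H^2_b(G)\to H^2_b(\mathrm{Ham})$ is exact [Bo]. So $R=p^*\bar R$, where $\bar R$ is represented by a bounded cocycle $\bar r$. The simplicial volume of $\Sigma$ is at most $4\,\mathrm{genus}(\Sigma)$. Hence (5.2) and Lemma 5.1(1) give the inequality with $C=4\|\bar r\|_\infty$.

Conversely, assume the inequality. In genus zero it gives $I_{c_1}=0$. By (S2), $\nu$ descends to $\mathrm{Ham}$, so $R|_{\mathrm{Ham}}=0$. Since $H^1(\mathrm{Ham})=0$, the Hochschild–Serre spectral sequence shows that $R=p^*\bar R$ for some $\bar R$. By (5.2),
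$$|\langle\bar\phi^*\bar R,[\Sigma]\rangle|\le C\cdot\mathrm{genus}(\Sigma)\quad\text{for every }\bar\phi .$$

We show that $\bar R$ is bounded by a standard argument (cf. [BG]). Let $z$ be an integral 2-cycle of $\Gamma$. Gluing its triangles along cancelling edges gives a closed oriented surface representing $z$, whose components have total genus at most $\|z\|_1$. So $|\langle\bar R,z\rangle|\le C\|z\|_1$. By scaling and rational approximation, this also holds for real cycles. The Hahn–Banach theorem now gives a bounded cocycle $\bar r$ representing $\bar R$. Constant 2-cochains are coboundaries, so we may assume $\bar r(1,1)=0$.

Write $r-p^*\bar r=\partial q$. Then $q$ is a quasimorphism on $G$. Its pull-back to $\widetilde{\mathrm{Ham}}$ satisfies $\partial q=r$, and so equals $\nu$. The homogenization of $q$ therefore pulls back to $\mathfrak S$. ∎

## 6. Blow-ups and the proof of Theorem D

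Let $n\ge2$. We use the standard model of the blow-up (see [MS, §7.1]). On $\mathbb C^n$ put
$$\mu=\pi|z|^2,\qquad\theta=\tfrac12\sum(x_i\,dy_i-y_i\,dx_i),\qquad\vartheta=\theta/\mu .$$
For $0<\epsilon<c$, choose a function $\psi$ on $[0,c]$ with $\psi'>0$, such that $\psi(t)=t+\epsilon$ near $0$ and $\psi(t)=t$ near $c$. The blow-up of size $\epsilon$ replaces a Darboux ball $\{\mu<c\}$ by its complex blow-up, equipped with the Kähler form $d(\psi(\mu)\vartheta)$.

Let $\hat M$ be a blow-up at several points, with sizes $\epsilon_i$. Let $e_i$ be the Poincaré duals of the exceptional divisors. Omitting pull-backs from the notation, we have
$$[\hat\omega]=[\omega]-\sum\epsilon_ie_i,\qquad\hat c_1=c_1-(n-1)\sum e_i,\qquad\int_{\hat M}(-e_i)^n=-1 .$$
The product of $e_i$ with any other $e_j$, or with a positive-degree class from $M$, is zero. Also $H^1(\hat M)=H^1(M)$. It follows that
$$\hat A-A=\frac{\sum_i\epsilon_i^{n-1}\big(A\epsilon_i-n(n-1)\big)}{V-\sum_i\epsilon_i^n},\qquad\hat B=B+(\hat A-A)\,Q.\tag{6.1}$$

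*Proof of Theorem D.* Since $[\omega]\ne0$, there is a smooth map $f:\Sigma\to M$ from a closed connected oriented surface with
$$w:=\int_\Sigma f^*\omega\ne0 .$$
Put $k=\int_\Sigma f^*c_1$. We will blow up each fibre $\{z\}\times M$ of $\Sigma\times M$ at the point $f(z)$.

*Step 1: the fibration.* Give $N=f^*TM$ a compatible Hermitian structure and a unitary connection. By the Darboux theorem with parameters, a neighbourhood of the graph of $f$ is fibrewise symplectomorphic to a ball bundle in $N$.

Extend the fibrewise form $\theta$ to $N$ by declaring it zero on horizontal vectors, and put $\vartheta=\theta/\mu$. Then $d\vartheta$ is pulled back from the bundle of lines $\mathbb P(N)$.

On the ball bundle, consider the closed form $\omega-d\theta-f^*\omega$, where $\omega$ is pulled back from $M$ and $f^*\omega$ from $\Sigma$. It restricts to zero on every fibre and on the zero section. The radial homotopy operator gives a primitive $\lambda$ that vanishes on vertical vectors.

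Choose a cut-off function $\chi$ equal to $1$ near the zero section, and put $u=\omega-d(\chi\lambda)$ on $\Sigma\times M$. Then $u$ restricts to $\omega$ on the fibres, $[u]=[\omega]$, and
$$u=d\theta+f^*\omega\quad\text{on a smaller ball bundle }\{\mu<c\}.$$

Let $P$ be the fibrewise complex blow-up along the zero section, with exceptional divisor $E=\mathbb P(N)$. For $\epsilon<c$, define
$$u_\epsilon=d(\psi(\mu)\vartheta)+f^*\omega\quad\text{over }\{\mu<c\},\qquad u_\epsilon=u\quad\text{elsewhere}.$$
Near $E$ this form equals $d\theta+\epsilon\,d\vartheta+f^*\omega$, so it is smooth. It is closed, and it makes each fibre a blow-up of size $\epsilon$. Any two Darboux charts agree near the origin up to a Hamiltonian diffeomorphism. So for small $\epsilon$, the pair $(P,u_\epsilon)$ is a fibration with fibre $M_\epsilon$.

*Step 2: its CM degree.* Let $y=-\mathrm{PD}[E]$. The form $u_\epsilon-u=d((\psi(\mu)-\mu)\vartheta)$ is supported in a tubular neighbourhood of $E$, and has integral $-\epsilon$ over each normal disc. The vertical Jacobian of the blow-down vanishes to order $n-1$ along $E$. Hence
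$$[u_\epsilon]=[\omega]+\epsilon y,\qquad c_1(T^vP)=c_1+(n-1)y .$$

The restriction $y|_E$ is $c_1(\mathcal O(1))$. The projective bundle relation gives $\int_Ey^n=-k$. Classes from $M$ restrict on $E$ to classes from $\Sigma$. So for $x,x'\in H^2(M)$,
$$y\,x\,x'=0,\qquad\int_Py^nx=-\int_\Sigma f^*x,\qquad\int_Py^{n+1}=k .$$
Any product of $n+1$ classes from $H^2(M)$ vanishes. Expanding, we get
$$\int_Pu_\epsilon^{n+1}=k\epsilon^{n+1}-(n+1)w\epsilon^n,$$
$$\int_Pc_1(T^vP)\,u_\epsilon^n=(n-2)k\epsilon^n-n(n-1)w\epsilon^{n-1}.$$
By (6.1), the constant $A$ of $M_\epsilon$ stays bounded as $\epsilon\to0$. Therefore
$$\mathrm{CM}(P,u_\epsilon)=n(n-1)\,w\,\epsilon^{n-1}+O(\epsilon^n).$$
This is non-zero for small $\epsilon$, so $R\neq0$ by Theorem C(1).

Finally, suppose $\Sigma=T^2$. Pulling back by self-coverings of $T^2$ gives fibrations over a genus-one base with unbounded CM degree. The last assertion now follows from Theorem C(2). ∎

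## 7. Proof of Theorem B

By Theorem A, $\mathfrak S$ extends if and only if $B=0$.

### Part 1: Kähler surfaces

We use the Enriques–Kodaira classification and standard facts on surfaces from [BHPV]. If $b_1=0$, then $B=0$. So assume $b_1>0$, and put $K=-c_1$.

Every non-zero class in $H^1(M)$ is represented by the real part $\alpha$ of a non-zero holomorphic 1-form $\eta=\alpha+i\beta$. Define real $(1,1)$-classes
$$\xi=[\alpha\wedge\beta],\qquad\xi'=\frac{2\,\xi\cdot\omega}V[\omega]-\xi .$$
They satisfy $\xi^2=\xi'^2=0$, $\ \xi'\cdot\omega=\xi\cdot\omega>0$ and $\xi\cdot\xi'>0$. For $n=2$, the definition of $B$ reads
$$B(\alpha,\beta)=-2\,K\cdot\xi'.\tag{7.1}$$

Let $M\to M_0$ be a minimal model, and let $e_i$ be the classes of the total transforms of the exceptional curves. Then $K=K_0+\sum e_i$, where $K_0$ is the pulled-back canonical class of $M_0$. Moreover $\epsilon_i:=\omega\cdot e_i>0$ and $\xi\cdot e_i=0$.

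*Case 1: $M_0$ is a $\mathbb P^1$-bundle over a curve of genus $g\ge1$.* The form $\eta$ is pulled back from the curve. After scaling $\eta$, we may assume that $\xi$ is the fibre class. Choose $s\in H^2(M_0)$ with $s^2=0$ and $s\cdot\xi=1$. From $K_0\cdot\xi=-2$ and $K_0^2=8(1-g)$ we get $K_0=-2s+(2g-2)\xi$.

Write $[\omega]=as+a'\xi-\sum\epsilon_ie_i$. The class $\xi-e_i$ is effective and non-zero, so $\epsilon_i<a$. We have
$$V=2aa'-\sum\epsilon_i^2,\qquad K\cdot\omega=-2a'+(2g-2)a+\sum\epsilon_i .$$
Hence
$$K\cdot\xi'=\frac2V\,(a\,K\cdot\omega+V)=\frac2V\Big((2g-2)a^2+\sum\epsilon_i(a-\epsilon_i)\Big).$$
This is positive, so $B$ is non-degenerate, unless $g=1$ and $M=M_0$. In that case it is zero and $b_1=2$, so $B=0$.

*Case 2: the Kodaira dimension is non-negative.* Then $K_0^2\ge0$ and $K_0\cdot\omega\ge0$. By the Hodge index theorem, the intersection form on $H^{1,1}(M;\mathbb R)$ is Lorentzian. Both $K_0$ and $\xi'$ lie in its closed forward cone. So $K_0\cdot\xi'\ge0$, with equality exactly when $K_0\in\mathbb R\xi'$. Therefore
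$$K\cdot\xi'=K_0\cdot\xi'+\frac{2\,\xi\cdot\omega}V\sum\epsilon_i\ \ge0,$$
with equality exactly when $M$ is minimal and $K\in\mathbb R\xi'$.

Thus $B$ is non-degenerate unless $M$ is minimal with $K^2=0$. Such a surface has Kodaira dimension zero or one. In Kodaira dimension zero it is a torus or a bielliptic surface. Then $K=0$ in real cohomology, so $B=0$.

It remains to treat a minimal elliptic surface $\pi:M\to Y$ of Kodaira dimension one. Here $K$ is a positive multiple of the fibre class $\mathsf f$.

Suppose $B=0$. Then for every non-zero $\eta$ we have $\mathsf f\in\mathbb R\xi'$, and hence $\xi\cdot\mathsf f\ne0$. So restriction of holomorphic 1-forms to a fixed smooth fibre is injective. This forces $b_1=2$ and $Y=\mathbb P^1$.

Conversely, suppose $b_1=2$ and $Y=\mathbb P^1$. The sheaf $R^1\pi_*\mathcal O_M$ is a line bundle of degree $-\chi(\mathcal O_M)$ [BHPV, §V.12]. By the Leray spectral sequence, its space of sections is the one-dimensional space $H^1(\mathcal O_M)$. So this line bundle is trivial, which has two consequences.

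- We have $\chi(\mathcal O_M)=0$. By Noether's formula the Euler characteristic is zero, so $b_2=2$.
- The class $[\bar\eta]\in H^1(\mathcal O_M)$ restricts non-trivially to a smooth fibre, so $\xi\cdot\mathsf f\ne0$.

The plane $H^2(M)$ has exactly two null lines, $\mathbb R\xi$ and $\mathbb R\xi'$. The null class $\mathsf f$ is not on the first, so it is on the second. By (7.1) and $b_1=2$, we get $B=0$. ∎

### Part 2: constant scalar curvature

Let $\rho$ be the Ricci form. Then $[\rho]=2\pi c_1$, and constancy of the scalar curvature means that $n\rho\wedge\omega^{n-1}=2\pi A\,\omega^n$ pointwise. For $\alpha=\iota_X\omega$ and $\beta=\iota_Y\omega$ we have
$$\rho(X,Y)\,\omega^n=2\pi A\,n\,\alpha\wedge\beta\wedge\omega^{n-1}-n(n-1)\,\alpha\wedge\beta\wedge\rho\wedge\omega^{n-2}.$$
To check this at a point, write $\omega=\sum dx_i\wedge dy_i$ and $\rho=\sum\rho_i\,dx_i\wedge dy_i$, so that $\sum\rho_i=2\pi A$. For $(X,Y)=(\partial_{x_i},\partial_{y_i})$ the identity says $\rho_i=2\pi A-\sum_{j\ne i}\rho_j$. For vectors in different coordinate planes both sides vanish.

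If $\alpha$ and $\beta$ are closed, integration gives
$$2\pi B(\alpha,\beta)=\int_M\rho(X,Y)\,\omega^n.\tag{7.2}$$

Let $\alpha$ be harmonic and take $Y=JX$. Then $\beta=-\alpha\circ J$ is also harmonic. Bochner's formula gives
$$2\pi B(\alpha,\beta)=\int_M\mathrm{Ric}(\alpha^\sharp,\alpha^\sharp)\,\omega^n=-\int_M|\nabla\alpha|^2\,\omega^n .$$
So a harmonic form in the kernel of $B$ is parallel. Conversely, if $\alpha$ is parallel, then so is $X$, and $\rho(X,\cdot)=0$. By (7.2), $\alpha$ lies in the kernel of $B$. ∎

### Part 3: products

Put $\langle x\rangle=\int_Mx\,e^\omega\big/\int_Me^\omega$. Then
$$B(\alpha,\beta)/V=\langle c_1\rangle\langle\alpha\beta\rangle-\langle c_1\alpha\beta\rangle .$$
On a product $M_1\times M_2$, the first Chern class is additive and $\langle x_1\times x_2\rangle=\langle x_1\rangle\langle x_2\rangle$. Also $\langle\cdot\rangle$ vanishes on classes of odd degree. Hence $B/V$ is the direct sum of the forms $B_1/V_1$ and $B_2/V_2$ of the two factors. ∎

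### Part 4: blow-ups

Choose $\alpha,\beta$ with $q:=Q(\alpha,\beta)\ne0$, and put $b=B(\alpha,\beta)$. For a one-point blow-up of size $\epsilon$, formula (6.1) gives
$$(V-\epsilon^n)\,\hat B(\alpha,\beta)=bV-n(n-1)q\,\epsilon^{n-1}+(Aq-b)\,\epsilon^n .$$
This is a non-zero polynomial in $\epsilon$ with at most three terms. By Descartes' rule of signs, it has at most two positive roots.

If $c_1=0$, then $A=0$ and $B=0$. By (6.1), every blow-up then has $\hat A<0$ and $\hat B=\hat A\,Q\ne0$. ∎

## References

[Ba] A. Banyaga, *Sur la structure du groupe des difféomorphismes qui préservent une forme symplectique*, Comment. Math. Helv. 53 (1978).

[BG] J. Barge, É. Ghys, *Surfaces et cohomologie bornée*, Invent. Math. 92 (1988).

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[Bo] A. Bouarich, *Suites exactes en cohomologie bornée réelle des groupes discrets*, C. R. Acad. Sci. Paris 320 (1995).

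[DR] T. Diez, T. Ratiu, *Norm-squared of the momentum map in infinite dimensions with applications to Kähler geometry and symplectic connections*, arXiv:2405.13308.

[En] M. Entov, *Commutator length of symplectomorphisms*, Comment. Math. Helv. 79 (2004).

[FR] J. Fine, J. Ross, *A note on positivity of the CM line bundle*, Int. Math. Res. Not. (2006).

[FS] A. Fujiki, G. Schumacher, *The moduli space of extremal compact Kähler manifolds and generalized Weil–Petersson metrics*, Publ. RIMS 26 (1990).

[GST] O. García-Prada, D. Salamon, S. Trautwein, *Complex structures, moment maps, and the Ricci form*, arXiv:1805.00536.

[Gr] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985).

[K1] M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita, M. Mimura, *Non-extendablity of Shelukhin's quasimorphism and non-triviality of Reznikov's class*, arXiv:2503.09455.

[K2] M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita, M. Mimura, *Flux homomorphism and bilinear form constructed from Shelukhin's quasimorphism*, arXiv:2503.10283.

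[KM1] D. Kotschick, S. Morita, *Signatures of foliated surface bundles and the symplectomorphism groups of surfaces*, Topology 44 (2005).

[KM2] D. Kotschick, S. Morita, *Characteristic classes of foliated surface bundles with area-preserving holonomy*, J. Differential Geom. 75 (2007).

[Mc] D. McDuff, *The symplectomorphism group of a blow up*, Geom. Dedicata 132 (2008).

[MS] D. McDuff, D. Salamon, *Introduction to Symplectic Topology*, 3rd ed., Oxford University Press, 2017.

[Re] A. Reznikov, *Continuous cohomology of the group of volume-preserving and symplectic diffeomorphisms, measurable transfer and higher asymptotic cycles*, Selecta Math. 5 (1999).

[Sh] E. Shelukhin, *The action homomorphism, quasimorphisms and moment maps on the space of compatible almost complex structures*, Comment. Math. Helv. 89 (2014), 69–123.
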